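# Optimal learning curve for the event-based simulation of quantum computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Networks of classical learning machines can imitate quantum circuits one detection event at a time, after a learning transient. We determine the shortest possible transient. Suppose that a circuit has $d$ channels and $L$ links, and that each link carries one of $M$ symbols per event. For large $d$ and Haar-random gates, the highest fidelity that any network can reach after $t$ events is $1-e^{-\tau}\sum_{k<L}\tau^k/k!$, where $\tau=t\ln M/d$. An explicit machine reaches this value on every circuit. For deep circuits, the detector statistics have a sharp threshold at $Ld/\ln M$ events. We also construct a deterministic machine whose detector counts stay within a fixed distance of the quantum prediction, for every circuit and any number of events.

**Keywords:** event-based simulation, quantum computation, quantum interference, learning machines, communication complexity

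## 1. Introduction

A quantum experiment delivers a list of detector clicks, whereas quantum theory supplies only their probabilities. De Raedt, De Raedt and Michielsen [1] proposed to generate the clicks with a network of deterministic learning machines (DLMs). Particles cross the network one at a time, and each component adapts to the particles it receives. They found numerically that such networks reproduce a beam splitter, a Mach-Zehnder interferometer and a two-qubit circuit. The method has since been applied to many other circuits and experiments [2–5].

Two questions remain. The first is accuracy. In Ref. [1] it is limited by a learning parameter, and we know of no error bound for general circuits. The second is the length of the transient. Experiments have tested particular learning rules [6,7], but it is not known how short the transient of the best rule can be. For one link, communication complexity shows that about $2^n$ bits, up to a constant factor, are needed for $n$ qubits [8]. For a chain of links, the closest result concerns exact matrix products over the field with two elements, again up to a constant factor [9].

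In this paper we answer both questions. We give a deterministic machine that simulates every circuit with a bounded error in the counts (Theorem 1). Our main result is that the optimal learning curve over all learning rules is

$$G_L(\tau)=1-e^{-\tau}\sum_{k=0}^{L-1}\frac{\tau^k}{k!},\qquad \tau=\frac{t\ln M}{d}. \tag{1}$$

A simple machine attains this curve, and processors with unlimited memory and computing power cannot exceed it (Theorems 2–4). For deep circuits it follows that the quantum statistics become attainable at $Ld/\ln M$ events. Before that time, no network does better than clicking uniformly at random (Theorem 5).

All results are analytical. The impossibility results are asymptotic in $d$ and concern generic gates, as explained in Section 4.4.

## 2. Residual Learning Machine (RLM)

We use the layout for quantum circuits introduced in Ref. [1]. Processors $1,\dots,L+1$ stand in a row, and processor $\ell$ holds a $d\times d$ unitary matrix $U_\ell$. For $n$ qubits, $d=2^n$. Link $\ell$ consists of $d$ channels leading from processor $\ell$ to processor $\ell+1$. The last processor feeds $d$ detectors.

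In one event, a particle enters the first processor in channel 0, passes all processors and is detected. On each link it occupies one channel and carries a message of $b$ bits. It thus presents one of $M=2^bd$ *symbols* to the next processor.

The amplitudes of quantum theory are $\psi_0=(1,0,\dots,0)^T$ and $\psi_\ell=U_\ell\psi_{\ell-1}$. For $y\in\mathbb C^d$, put $\hat y=y/\|y\|$ (a fixed unit vector if $y=0$) and $p_j(y)=|\hat y_j|^2$. We compare distributions by $\mathrm{TV}(p,p')=\frac12\sum_j|p_j-p'_j|$. For a unit vector $\psi$,

$$\mathrm{TV}\big(p(y),p(\psi)\big)\le\sqrt{1-|\langle\hat y,\psi\rangle|^2}\le\|y-\psi\|. \tag{2}$$

The middle expression is both the trace distance of the two states and the distance from $\psi$ to the complex line through $\hat y$, which gives the two inequalities. When convenient, we identify $\mathbb C^d$ with $\mathbb R^{2d}$ and write the real scalar product with a dot.

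In an RLM network, both ends of link $\ell$ keep a copy of an internal vector $x_\ell$, initially zero. We set $x_0=\psi_0$. Processor $\ell$ forms

$$y_\ell=U_\ell x_{\ell-1},\qquad r_\ell=y_\ell-x_\ell . \tag{3}$$

Its messages describe the residual $r_\ell$, the part of $y_\ell$ that its neighbor has not yet learned.

### 2.1 Description of an RLM

Let $b\ge1$, and group the events into periods of $B=\lceil(10d+1)/b\rceil$ events. The messages of one period form a *word*. Processor $\ell$ operates as follows.

- Suppose that it has sent $k-1$ words when a period begins. If $\ell>1$ and it has received fewer than $k+1$ words, it sends only zeros in this period. These do not count as a word.
- Otherwise it sets $a_k=2^{-k}/\sqrt{2d}$ and rounds the $2d$ real coordinates of $r_\ell/a_k$ to the nearest integers $z_i$.
- It sends a leading one and then, for each $i$, a sign bit, $|z_i|$ ones and a zero. It fills the rest of the period with zeros.
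- When the word is complete, both ends of the link add $a_kz$ to $x_\ell$.

To choose output channels, the processor keeps counters $c_j$, initially zero. In each event it reads the incoming message and adds $p_j(y_\ell)$ to $c_j$ for all $j$. It sends the particle into the first channel with the largest counter and subtracts one from that counter.

### 2.2 Dynamic behavior of an RLM

**Theorem 1.** *For every circuit, every word fits into its period, and after $t$ events*

$$\|x_\ell-\psi_\ell\|\le2^{-\max(0,\lfloor t/B\rfloor-2\ell+2)}. \tag{4}$$

*The numbers $N_j(t)$ of particles that have left processor $\ell+1$ in channel $j$ satisfy*

$$\sum_j\big|N_j(t)-t\,p_j(\psi_{\ell+1})\big|\le 2d+4\ell B\qquad\text{for all }t. \tag{5}$$

*Proof.* We show by induction on $\ell$ and $k$ that $\|x_\ell-\psi_\ell\|\le2^{-k}$ after $k$ words. This holds for $k=0$. When word $k$ is composed, the waiting rule and unitarity give $\|y_\ell-\psi_\ell\|\le2^{-k-1}$. Hence $\|r_\ell\|\le\frac52\,2^{-k}$, and

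$$\sum_i|z_i|\le\sqrt{2d}\,\|r_\ell\|/a_k+d\le6d .$$

The word therefore has at most $1+4d+6d$ bits. After the update, $\|x_\ell-y_\ell\|\le\frac12a_k\sqrt{2d}=2^{-k-1}$ for the vector $y_\ell$ that was encoded. This completes the induction. By the waiting rule, word $k$ crosses link $\ell$ in period $k+2\ell-2$, which gives Eq. (4).

The counters sum to one just before a channel is chosen, so the largest is at least $1/d$. Thus $c_j\ge-1+1/d$ at all times. After each event the counters sum to zero, so $\sum_j|c_j|\le2d$.

For processor $\ell+1$, the quantity $N_j+c_j$ is the sum of $p_j(y_{\ell+1})$ over all events so far. The sum of the bound (4) over all $t$ is at most $2\ell B$. Equation (2) now gives Eq. (5). ∎

The frequencies thus converge to the exact quantum probabilities at the rate $1/t$, with no parameter to tune.

### 2.3 Stochastic variant

A faster machine results if the processors do not wait for each other. Let $M\ge64$, $k=\lceil\ln M\rceil$ and $m=\lfloor M/(k^2+2)\rfloor$. Let $\mu$ be the mean of the maximum of $m$ independent standard normal variables, and put

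$$\kappa=\frac{\mu^2}{(2d+\mu^2)(1+k^{-2})}. \tag{6}$$

Since $\mu^2\sim2\ln m$, we have $\kappa\sim\ln M/d$ when $M\to\infty$ and $\ln M=o(d)$.

For each event, the two ends of a link share fresh independent standard Gaussian vectors $w_1,\dots,w_m\in\mathbb R^{2d}$. These are fixed in advance, independently of the circuit. After reading its input and updating $x_{\ell-1}$, processor $\ell\le L$ does the following.

- It finds the index $i$ that maximizes $w_i\cdot r_\ell$.
- It rounds $\|r_\ell\|$ randomly and without bias to a neighboring point $u$ of the grid $\{0\}\cup\{2(1+1/k)^{-j}:0\le j\le k^2\}$.
- It sends $(i,u)$ as its symbol. There are at most $M$ such pairs.
- Both ends add $\delta=(\kappa u/\mu)w_i$ to $x_\ell$. If the result is longer than one, they normalize it.

The last step ensures $\|r_\ell\|\le2$. Processor $L+1$ draws the detector from $p(y_{L+1})$.

**Theorem 2.** *For every circuit, the mean square error $D_\ell(t)=\mathbb E\|x_\ell-\psi_\ell\|^2$ after $t$ events satisfies*

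$$D_\ell(t)\le\Pr\big[\mathrm{Bin}(t+\ell-1,\kappa)<\ell\big]+\ell/M, \tag{7}$$

*where $\mathrm{Bin}$ denotes a binomial random variable.*

*Proof.* Condition on everything before the update, and drop the index $\ell$. The component of the selected $w_i$ along $r$ is a maximum of $m$ standard normal variables. It has mean $\mu$ and, by the Gaussian Poincaré inequality, variance at most one. The other $2d-1$ components remain standard normal. Hence $\mathbb E\|w_i\|^2\le2d+\mu^2$. (If $r=0$, then $\delta=0$.)

The smallest positive grid point is at most $2^{1-k}$. The variance of $u$ is therefore at most $\|r\|^2/k^2+4^{-k}$, and $4^{-k}\le1/M$. It follows that

$$\mathbb E\,\delta=\kappa r,\qquad \mathbb E\|\delta\|^2\le\kappa\|r\|^2+\kappa/M . \tag{8}$$

Using $x+r=y$, we obtain

$$\begin{aligned}\mathbb E\|\psi-x-\delta\|^2&\le\|\psi-x\|^2-2\kappa(\psi-x)\cdot r+\kappa\|r\|^2+\kappa/M\\&=(1-\kappa)\|\psi-x\|^2+\kappa\|\psi-y\|^2+\kappa/M .\end{aligned}$$

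Projection onto the unit ball cannot increase the distance to $\psi$. Also, $\|\psi_\ell-y_\ell\|=\|\psi_{\ell-1}-x_{\ell-1}\|$. Thus

$$D_\ell(t)\le(1-\kappa)D_\ell(t-1)+\kappa D_{\ell-1}(t)+\kappa/M, \tag{9}$$

with $D_0(t)=0$ and $D_\ell(0)=1$ for $\ell\ge1$. The right-hand side of Eq. (7) satisfies this recursion with equality, as is seen by conditioning on one binomial trial. It also dominates the boundary values. ∎

### 2.4 Generalization

To ask whether any machine can learn faster, we drop all assumptions about the learning rule. In a *general network*, the output of processor $\ell$ in event $t$ is an arbitrary measurable function of

- its own matrix $U_\ell$,
- all symbols it has received, including that of event $t$,
- a random seed shared by all processors and independent of the circuit.

The function may depend on $\ell$, $L$ and $t$. This class contains both RLMs. It also contains the circuit networks of Refs. [1,2], with messages stored to any finite precision.

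Take the $U_\ell$ independent and Haar distributed. We define the *fidelity* of the network as

$$F_L(t)=\mathbb E\,\lambda_{\max}(\rho),\qquad\rho=\mathbb E\big[\psi_L\psi_L^\dagger\mid\text{seed, first $t$ symbols on link $L$}\big]. \tag{10}$$

It is the largest mean value of $|\langle\varphi,\psi_L\rangle|^2$ over all unit vectors $\varphi$ that the last processor could compute.

## 3. Mach-Zehnder Interferometer

As an illustration, use the machine of Section 2.1 for the two balanced beam splitters of an interferometer. Take $d=2$, $L=1$ and $b=21$, so that $B=1$. To keep the phase shifters passive and on separate arms, let the particle also carry the planar unit vector used in Ref. [1]. The first splitter sets it to $(1,0)$, and arm $j$ rotates it by $\phi_j$. Only this section uses such a real-valued message.

The counters send the first two particles into different arms. From the second event on, the second splitter therefore knows both angles and can include them in its matrix. By Eqs. (2) and (4), its probabilities are in error by at most $2^{-t}$ in event $t\ge2$. The first event contributes an error of at most one, and $|c_j|\le1/2$. Hence

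$$\Big|N_0(t)-t\sin^2\frac{\phi_0-\phi_1}{2}\Big|\le2 \tag{11}$$

for all angles and all $t$, with no events discarded.

## 4. Universal Quantum Computation

Theorems 1 and 2 hold for arbitrary matrices, and so for every quantum circuit. We now prove that the curve of Theorem 2 cannot be improved. We use two known results.

**Transport inequality.** *A distribution on $U(d')$ with relative entropy $D$ with respect to Haar measure can be coupled to Haar measure with mean square Hilbert–Schmidt distance at most $12D/d'$.*

This follows from the logarithmic Sobolev inequality $\mathrm{Ent}(f^2)\le(12/d')\,\mathbb E|\nabla f|^2$ [10, Appendix] and the Otto–Villani theorem [11]. Optimal couplings can be chosen measurably in any parameters [12].

**Entropy power.** For a random vector $S\in\mathbb C^d$ and a finite-valued variable $Z$, let $h(S|Z)$ be the conditional differential entropy. Put

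$$\mathcal N(S|Z)=\frac{d}{\pi e}\,e^{h(S|Z)/d},\qquad\mathcal N(0|Z)=0.$$

Let $\gamma$ be the centered circular Gaussian law on $\mathbb C^d$ with covariance $I/d$. The following properties are standard [13].

- (a) $\mathcal N(S|Z)\le\mathbb E\|S\|^2$.
- (b) If $Z'$ takes at most $e^{\eta d}$ values, then $\mathcal N(S|Z,Z')\ge e^{-\eta}\mathcal N(S|Z)$.
- (c) If $g\sim\gamma$ is independent of $(S,Z)$, then $\mathcal N(S+\sigma g|Z)\ge\mathcal N(S|Z)+\sigma^2$.

Property (c) is the entropy power inequality for each value of $Z$, averaged using the convexity of $u\mapsto\ln(e^u+\sigma^2)$.

### 4.1 One gate

A processor may start describing its matrix before it knows its input vector. We have to show that this gains almost nothing. The reason is that the unlearned part of the input is spread over many directions, while the symbols sent so far can describe the matrix in only a few.

Divide time into $J$ blocks of $A$ events, and put $\eta=A\ln M/d$ and $q=e^{-\eta}$. Fix an integer $K\ge1$ with $R=JK\le d/2$.

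Let $\psi$ be a random unit vector and $Y$ a sequence of $JA$ input symbols, with any joint distribution. Let $U$ be Haar distributed and independent of $X=(\psi,Y)$. Each output symbol takes at most $M$ values and is a function of $U$ and the input symbols received so far. Write $Y^s$ and $Z^s$ for the first $s$ blocks of input and output. Define

$$f(s)=\max_P\mathbb E\|P\psi\|^2,\qquad f'(s)=\max_{P'}\mathbb E\|P'U\psi\|^2,$$

where $P$ and $P'$ are orthogonal projections of rank $R$ determined by $Y^s$ and $Z^s$, respectively.

**Lemma.** *For $1\le m\le J$,*

$$f'(m)\le(1-q)\sum_{s=1}^mq^{m-s}f(s)+\epsilon,\qquad\epsilon=10J\Big(\sqrt{J\eta/K}+\sqrt{K/d}\Big). \tag{12}$$

*Proof.*

**Step 1: Split the input by the time at which it is learned.** Put $\rho_s=\mathbb E[\psi\psi^\dagger|Y^s]$ and $P_0=0$. For $s=1,\dots,m$, let

$$\tilde\rho_s=(I-P_{s-1})\rho_s(I-P_{s-1}).$$

Let $Q_s$ project onto $K$ leading eigenvectors of $\tilde\rho_s$ in the range of $I-P_{s-1}$, and put $P_s=P_{s-1}+Q_s$. Finally, put $Q_{m+1}=I-P_m$, $\Delta_s=Q_s\psi$ and $\sigma_s=\|\Delta_s\|$. The $\Delta_s$ are orthogonal and sum to $\psi$.

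The projection $P_s$ is determined by $Y^s$ and has rank $sK\le R$, so $\mathbb E\|P_s\psi\|^2\le f(s)$. Since $\mathrm{Tr}\,\tilde\rho_s\le1$ and its $K$ largest eigenvalues have been removed,

$$(I-P_s)\rho_s(I-P_s)\le I/K .$$

We claim that

$$\mathbb E[\Delta_s\Delta_s^\dagger|Y^{s-1}]\le I/K,\qquad2\le s\le m+1. \tag{13}$$

For $s=m+1$ this is the preceding inequality. For $s\le m$, the projection $Q_s$ commutes with $\tilde\rho_s$, so $\mathbb E[\Delta_s\Delta_s^\dagger|Y^s]=Q_s\tilde\rho_sQ_s\le\tilde\rho_s$. Averaging given $Y^{s-1}$ turns $\tilde\rho_s$ into $(I-P_{s-1})\rho_{s-1}(I-P_{s-1})$, which proves the claim.

**Step 2: Replace each new part of the output by an independent Gaussian vector.** Let $V_s=(UP_{s-1},Z^{s-1})$. Fix $s\ge2$ and a value of $Y^{s-1}$. Then $P_{s-1}$ is fixed, and $V_s$ is a function of $U$ alone.

Given $UP_{s-1}$, the rest of $U$ is Haar distributed on a copy of $U(d')$ with $d'\ge d/2$. Conditioning further on a value of $Z^{s-1}$ that has conditional probability $\pi$ produces relative entropy $\ln(1/\pi)$. The mean of this quantity is at most $JA\ln M=J\eta d$.

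The transport inequality therefore provides a unitary $\tilde U$, generated from $U$, $Y^{s-1}$ and independent randomness, with two properties:

- Its law given $V_s$ is the law of $U$ given only $UP_{s-1}$.
- $\mathbb E\|U-\tilde U\|_{\rm HS}^2\le24J\eta$.

Given $Y^{s-1}$, the pair $(U,\tilde U)$ is independent of $X$. Equation (13) thus yields

$$\mathbb E\|(U-\tilde U)\Delta_s\|^2=\mathbb E\,\mathrm{Tr}\Big[(U-\tilde U)^\dagger(U-\tilde U)\,\mathbb E[\Delta_s\Delta_s^\dagger|Y^{s-1}]\Big]\le\frac{24J\eta}{K}. \tag{14}$$

For $s=1$ we simply take $\tilde U=U$.

Given $(X,V_s)$, we can write $\tilde U\Delta_s=\sigma_sw$, where $w$ is a uniform unit vector in a subspace of codimension $k\le R$. Multiply $w$ by an independent radius $\chi$ and add an independent Gaussian vector in the orthogonal subspace, so as to obtain $g'_s\sim\gamma$. Here $\chi^2$ has mean $1-k/d$ and variance $(d-k)/d^2$. Hence

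$$\mathbb E\|w-g'_s\|^2=\frac kd+\mathbb E(\chi-1)^2\le\frac kd+\mathbb E(\chi^2-1)^2\le\frac{3R}d .$$

Now draw $g_s$ from the conditional law of $g'_s$ given $(X,V_s,U\Delta_s)$, using a fresh independent random number $\xi_s$. This preserves the error estimates, and $g_s$ has law $\gamma$ given $(X,V_s)$.

For $i<s$, both $V_i$ and $U\Delta_i=UP_{s-1}\Delta_i$ are functions of $(X,V_s)$. Thus $g_1,\dots,g_{s-1}$ are functions of $X$, $V_s$ and $\xi_1,\dots,\xi_{s-1}$. It follows that, given $X$, the vector $g_s$ is independent of $(g_1,\dots,g_{s-1},Z^{s-1})$.

Put $S_s=\sum_{i\le s}\sigma_ig_i$ and $S=S_{m+1}$. Given $X$, the vector $S$ has law $\gamma$. The triangle inequality and $\sum_s(\mathbb E\sigma_s^2)^{1/2}\le\sqrt{J+1}$ give

$$\big(\mathbb E\|U\psi-S\|^2\big)^{1/2}\le J\sqrt{24J\eta/K}+J\sqrt{6K/d}=:\epsilon_1. \tag{15}$$

**Step 3: Bound what the output reveals.** Condition on $X$, so that the $\sigma_s$ are constants. Properties (b) and (c) give, for $s\le m$,

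$$\mathcal N(S_s|Z^s)\ge q\big[\mathcal N(S_{s-1}|Z^{s-1})+\sigma_s^2\big].$$

Iterating, and applying (c) once more for $g_{m+1}$, we find

$$\mathcal N(S|Z^m)\ge\sigma_{m+1}^2+\sum_{s=1}^mq^{m-s+1}\sigma_s^2=1-a,\qquad a=(1-q)\sum_{s=1}^mq^{m-s}\|P_s\psi\|^2. \tag{16}$$

**Step 4: Return to projections.** Still conditioning on $X$, let $P'$ be a projection of rank $R$ determined by $Z^m$. Put $\theta=R/d$. The map $I-P'+\sqrt\theta\,P'$ has real determinant $\theta^R$, so it multiplies $\mathcal N(S|Z^m)$ by $\theta^\theta$. By property (a),

$$\theta^\theta(1-a)\le1-\mathbb E\|P'S\|^2+\theta .$$

Since $\theta^\theta\ge1-\theta\ln(1/\theta)$ and $\theta+\theta\ln(1/\theta)\le2\sqrt\theta$, we get $\mathbb E\|P'S\|^2\le a+2\sqrt\theta$.

Now average over $X$. We have

$$\|P'U\psi\|^2-\|P'S\|^2\le\|U\psi-S\|(1+\|S\|),$$

and the mean of the right-hand side is at most $2\epsilon_1$. Finally, $2\epsilon_1+2\sqrt\theta\le\epsilon$. ∎

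### 4.2 A chain of gates

**Theorem 3.** *Let $\ln M\le\sqrt d$, $t\ge1$, $\tau=t\ln M/d$ and $\Lambda=\max(L,\tau)$. Every general network satisfies*

$$F_L(t)\le G_L(\tau)+60\,(\Lambda^{11}/d)^{1/8}. \tag{17}$$

*Proof.* It suffices to prove the bound for each fixed seed. Put $\zeta=(\Lambda^{11}/d)^{1/8}$. We may assume $\zeta\le1/60$. Choose

$$\eta_0=(\Lambda^7/d)^{1/8},\quad A=\lceil\eta_0d/\ln M\rceil,\quad J=\lceil t/A\rceil,\quad K=\lceil\sqrt{\Lambda d}\,\rceil .$$

Then $\eta_0\le\eta\le2\eta_0$ and $(J-1)\eta<\tau$. Consequently $J\eta\le2\Lambda$ and $J\le2(\Lambda d)^{1/8}$. This gives

$$R\le4\zeta d\le d/2,\qquad\epsilon\le57(\Lambda^3/d)^{1/8}.$$

The matrix $U_\ell$ is independent of $\psi_{\ell-1}$ and of all symbols on link $\ell-1$. The Lemma therefore applies to each processor in turn. Denote the function $f$ of link $\ell$ by $f_\ell$, with $f_0=1$.

Let $E_1,E_2,\dots$ be independent exponential variables of mean one, and put $\Gamma_i=\lfloor E_i/\eta\rfloor$. Then $\Pr[\Gamma_i=k]=(1-q)q^k$, which is the weight in Eq. (12). These weights sum to at most one, so induction on $\ell$ gives

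$$f_\ell(m)\le\Pr[\Gamma_1+\dots+\Gamma_\ell\le m-1]+\ell\epsilon .$$

The distribution function of $E_1+\dots+E_L$ is $G_L$. By Stirling's inequality, its density is at most $1/\sqrt L$. If $\sum_i\Gamma_i\le J-1$, then $\sum_iE_i<\tau+L\eta$. Therefore

$$F_L(t)\le f_L(J)\le G_L(\tau)+\sqrt L\,\eta+L\epsilon\le G_L(\tau)+59\zeta .\qquad∎$$

**Theorem 4 (optimal learning curve).** *Fix $L$ and $\tau>0$. Let $d\to\infty$ with $d\le M\le e^{\sqrt d}$ and $t\ln M/d\to\tau$. Then*

$$\sup_{\rm networks}F_L(t)\longrightarrow G_L(\tau).$$

*The stochastic RLM has $\mathbb E|\langle\hat x_L,\psi_L\rangle|^2\ge G_L(\tau)-o(1)$ uniformly over all circuits. With a suitable fixed seed, it is a deterministic network for which $F_L(t)\to G_L(\tau)$.*

*Proof.* Theorem 3 gives the upper bound. In Eq. (7), the binomial variable tends to a Poisson variable of mean $\tau$, and $L/M\to0$. Equation (2) then gives the lower bound for every circuit. After averaging over circuits, at least one seed does as well as the mean over seeds. ∎

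### 4.3 Detector clicks

An experiment records clicks and has no access to internal vectors. Let $p=p(\psi_{L+1})$ be the quantum distribution of the clicks. Let $\tilde p$ be any probability vector that the last processor can compute after $t$ events, and let $\bar p$ be its average over the seed. Examples of $\bar p$ are the distribution of click number $t$ and the mean histogram of the first $t$ clicks.

**Theorem 5 (sharp threshold).** *Let $d\to\infty$ with $d\le M\le e^{\sqrt d}$, $L\le d^{1/12}$ and $L/\ln\ln d\to\infty$. Put $t_*=Ld/\ln M$ and fix $0<\varepsilon<1$.*

*(i) If $t\ge(1+\varepsilon)t_*$, the distribution of click $t$ of the stochastic RLM tends to $p$ in total variation, uniformly over all circuits.*

*(ii) If $1\le t\le(1-\varepsilon)t_*$, every general network has $\mathbb E\,\mathrm{TV}(\bar p,p)\ge1/e-o(1)$ on Haar-random circuits. Uniformly random clicks give $1/e+o(1)$.*

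*Proof.* (i) For large $d$, the binomial variable in Eq. (7) has mean at least $(1+\varepsilon/2)L$. Chebyshev's inequality gives $D_L(t)\to0$, and Eq. (2) applies.

(ii) The Chernoff bound gives $G_L((1-\varepsilon)L)\le e^{-\varepsilon^2L/2}$. By Theorem 3,

$$F_L(t)\le e^{-\varepsilon^2L/2}+60d^{-1/96},$$

so $F_L(t)\ln d\to0$.

Fix $\beta>0$. Let $\Phi(u)$ be zero for $u\le1$, one for $u\ge1+\beta$, and linear in between. Condition on the seed and the first $t$ symbols on link $L$, and let $\lambda=\lambda_{\max}(\rho)$. For a unit vector $v$, define the conditional mean

$$H(v)=\mathbb E\,\Phi\big(\sqrt d\,|\langle v,\psi_L\rangle|\big).$$

By the Cauchy–Schwarz inequality, $H$ is Lipschitz with constant $c=\sqrt{d\lambda}/\beta$. Its mean over a uniform $v$ is $\bar H=\mathbb E\,\Phi(\sqrt W)$, where $W=d|v_0|^2$. Concentration on the sphere [14] gives

$$\mathbb E_v\,e^{u(H(v)-\bar H)}\le e^{u^2c^2/(2d)}\qquad\text{for all real }u.$$

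Each column of $U_{L+1}^\dagger$ is a uniform unit vector, and this matrix is independent of everything upstream. The maximum of $H$ over its $d$ columns thus has mean at most $\bar H+c\sqrt{2\ln d/d}$. Under our conditioning, $\tilde p$ depends only on $U_{L+1}$. Removing the conditioning and using $\mathbb E\lambda=F_L(t)$, we obtain

$$\mathbb E\sum_j\bar p_j\,\Phi\big(\sqrt{dp_j}\big)\le\mathbb E\,\Phi(\sqrt W)+\frac{\sqrt{2F_L(t)\ln d}}{\beta}. \tag{18}$$

With $p_j$ in place of $\bar p_j$, the left-hand side equals $\mathbb E[W\Phi(\sqrt W)]$. The variable $W$ tends in distribution to an exponential variable of mean one, and $\mathbb EW^2\le2$. Since $0\le\Phi\le1$,

$$\liminf\mathbb E\,\mathrm{TV}(\bar p,p)\ge\int_1^\infty(w-1)\Phi(\sqrt w)e^{-w}\,dw .$$

The integral tends to $1/e$ as $\beta\to0$. For uniform clicks, the mean distance is $\mathbb E\max(W-1,0)$, which also tends to $1/e$. ∎

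### 4.4 Technical note

**Channels inside the network.** The stochastic RLM uses the channel as part of its code, so only its final output follows the quantum probabilities. If $b\ge n$, one can put the code in the message alone and draw the channel from $p(y_\ell)$ on every link. Theorem 2 then holds with $2^b$ in place of $M$. Asymptotically, learning takes $(n+b)/b$ times longer, so this version is still optimal when $b/n\to\infty$.

**The deterministic RLM.** In the regime of Theorem 5, part (ii) applied to the histogram shows that every network has a mean count error of at least $(2/e-o(1))t_*$ at some time. For $n\le b\le L$, the bound (5) is $O(t_*)$. It is then optimal up to a constant factor.

**Scope of the limits.** The constant in Eq. (17) and the exponent $1/12$ have not been optimized, and Eq. (17) is informative only for very large $d$. The limits apply to processors that must handle arbitrary matrices. They do not apply to a circuit promised to consist of a few elementary gates, because the processors could then forward the names of the gates to the last one. Some bound on the message length is also necessary, since one exact real number can encode a whole state vector.

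## 5. Discussion

The curve (1) has a simple reading. Imagine that the complete state vector jumps across each link after an exponential waiting time of mean $d/\ln M$ events. Then $G_L$ is the probability that it has crossed all $L$ links. No such jump occurs in the network, where each particle brings only a small correction. Nevertheless, the best possible fidelity equals this probability.

Several ingredients of our machines are known. Sending successive digits with a fixed delay is the idea of on-line arithmetic [15], and the counters implement a greedy rule for the chairman assignment problem [16]. Refining a residual by the index of an extreme Gaussian component was studied by No and Weissman [17]. Unbiased Gaussian codebooks appear in Refs. [18,19]. The one-step estimate behind Eq. (9) is used for compressed differences in distributed optimization [20]. A recursion of the same form describes an achievable scheme for cascaded Gaussian channels with feedback [21]. Entropy power is an established tool for tracking over one rate-limited link [22], and for $L=1$, Eq. (1) is the classical rate-distortion curve [13].

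The main new step is the Lemma. It holds for an arbitrary input process and can therefore be iterated through processors with arbitrary behavior. Single-link bounds on simulating quantum states [8,23] do not grow with the depth. The chain bound of Langberg, Li, Mani Jayaraman and Rudra [9] does, and it too is proved link by link. It concerns exact arithmetic over $\mathbb F_2$ and leaves a constant factor open. Theorems 4 and 5 allow approximate amplitudes and give the leading constant, the full learning curve and the threshold for the observed clicks.

As in Ref. [1], locality here refers to the links between gates. Each processor stores a vector of dimension $2^n$, so the construction is neither an efficient simulation nor a local model of spatially separated qubits.

In conclusion, classical learning machines provably simulate every quantum circuit event by event. For generic $n$-qubit circuits in the range of Theorem 5, they need $(1+o(1))L2^n/\ln M$ events to learn, and this number suffices.
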